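\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\barf}{\overline{\mathcal{F}}}
\newcommand{\barl}{\overline{\mathcal{L}}}
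\newcommand{\F}{\mathbb{F}}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\autf}{\Aut_{\calf}}
\newcommand{\autl}{\Aut_{\call}}
\newcommand{\homf}{\Hom_{\calf}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\up}[1]{{}^{#1}\!}

\begin{document}

\title[Fusion and linking systems of locally finite groups]{Fusion and linking systems of locally finite groups beyond the $p$-artinian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broto, Levi, and Oliver proved that a locally finite group $G$ with artinian $p$-subgroups has a saturated fusion system, and a centric linking system whose $p$-completed nerve is $BG\pcom$. We prove the same conclusions with the descending chain condition on $p$-subgroups replaced by a much weaker chain condition on fusion. The new theorem allows $p$-subgroups of infinite rank. It applies to all torsion subgroups of $\GL_n(K)$, including when $K$ has characteristic $p$, and to all locally finite groups with the minimal condition on centralizers. We also show that the theorem is false for arbitrary locally finite groups, and that our condition is necessary for countable groups with abelian $p$-subgroups.
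\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. A locally finite group is \emph{$p$-artinian} if its $p$-subgroups satisfy the descending chain condition; equivalently, if they are discrete $p$-toral. The main theorem of Broto, Levi, and Oliver in \cite{BLOII} gives such a group $G$ the same kind of $p$-local theory as a finite group. There is a $p$-subgroup $S$ which plays the role of a Sylow subgroup, the closure $\barf_S(G)$ of the fusion system of $G$ over $S$ is saturated, and there is an explicit centric linking system $\barl{}^c_S(G)$ with $|\barl{}^c_S(G)|\pcom\simeq BG\pcom$.

The hypothesis excludes every group that has an infinite elementary abelian $p$-subgroup. It is also used throughout the proof, which relies on the identity component of $S$, on the finiteness of its Weyl group, and on Gonzalez's stable elements theorem for $p$-local compact groups \cite{Gz}. Our purpose is to show that the theorem holds, with the same constructions, for a much larger class of groups, where those tools are not available.

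As in \cite{BLOII}, a homomorphism between subgroups of $G$ is a \emph{local conjugation} if it agrees on each finite subgroup with conjugation by some element of $G$. We call a $p$-subgroup $S\le G$ \emph{locally Sylow} if every $p$-subgroup of $G$ has a local conjugation into $S$. In a $p$-artinian group, these are exactly the weakly Sylow subgroups, by \cite[Proposition 6.3]{BLOII}. Our chain condition is the following.
\begin{itemize}
\item An inclusion $R\le R'$ of finite $p$-subgroups of $G$ is \emph{tight} if each $g\in C_G(R)$ for which $\gen{R',\up{g}R'}$ is a $p$-group lies in $C_G(R')$.
\item $G$ is \emph{$p$-tight} if in each increasing sequence $R_1\le R_2\le\cdots$ of finite $p$-subgroups, the inclusion $R_i\le R_{i+1}$ is tight for all large $i$.
\item $G$ is \emph{strongly $p$-tight} if in each such sequence, $C_G(R_i)=C_G(R_{i+1})$ for all large $i$.
\end{itemize}

\begin{Th}\label{ThA}
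Let $G$ be a locally finite group. Assume either that $G$ is $p$-tight and has countably many conjugacy classes of finite $p$-subgroups, or that $G$ is strongly $p$-tight. Then the following hold.
\begin{enuma}
\item $G$ has locally Sylow $p$-subgroups. They are nilpotent-by-finite, they are maximal $p$-subgroups of $G$, and any two are isomorphic via a local conjugation.
\item For each locally Sylow $p$-subgroup $S$, the fusion system $\barf_S(G)$ is saturated.
\item For each such $S$, $\barl{}^c_S(G)$ is a centric linking system associated to $\barf_S(G)$, and
\[ |\barl{}^c_S(G)|\pcom\simeq BG\pcom. \]
\end{enuma}
\end{Th}

Parts (a) and (b) are shown in Theorem \ref{t:sat}, and part (c) in Theorem \ref{t:BG}. Saturation is understood as in Definition \ref{d:sat}, which gives the usual notion when $S$ is discrete $p$-toral. Every locally finite $p$-artinian group satisfies the first alternative (Proposition \ref{p:examples}), so Theorem \ref{ThA} contains \cite[Theorem A]{BLOII}. Under the second alternative no closures are needed, and we get the following extension of \cite[Theorems 8.7 and 8.10]{BLO3}.

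\begin{Th}\label{ThB}
Let $G$ be a locally finite, strongly $p$-tight group; for example, a torsion subgroup of $\GL_n(K)$ for any field $K$, or a locally finite group with the minimal condition on centralizers. Then there is a $p$-subgroup $S$ that contains a conjugate of every $p$-subgroup of $G$, the fusion system $\calf_S(G)$ is saturated, and $|\call^c_S(G)|\pcom\simeq BG\pcom$.
\end{Th}

One would like to have Theorem \ref{ThA} for all locally finite groups. The next result shows that this is impossible.

\begin{Th}\label{ThC}
\begin{enuma}
\item There is a countable locally finite group $G$, with $p$-subgroups of nilpotency class at most $2$, such that neither $\calf_S(G)$ nor $\barf_S(G)$ is saturated for any $p$-subgroup $S$ that contains a conjugate of each finite $p$-subgroup.
\item A countable locally finite group with abelian $p$-subgroups satisfies the conclusions of Theorem \ref{ThA} if and only if it is $p$-tight.
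\item There is an uncountable locally finite $p$-tight group with no locally Sylow $p$-subgroup.
\end{enuma}
\end{Th}

These are Example \ref{ex:nosat}, Proposition \ref{p:converse}, and Example \ref{ex:uncountable}. We do not know whether (b) remains true without the assumption that the $p$-subgroups are abelian.

Apart from \cite{BLO3,BLOII}, the closest earlier work is that of Molinier \cite{Mo}. He compared $BG\pcom$ with the nerve of a centric linking system (without closure), for locally finite groups that are assumed to have countable Sylow $p$-subgroups with a countability condition on their intersections. We assume nothing about Sylow subgroups. Chermak and Gonzalez \cite{CG} studied an axiomatic theory of localities over locally finite $p$-groups. For groups with the minimal condition on centralizers, the conjugacy of the maximal $p$-subgroups is a theorem of Bryant \cite{Br}. We use his structure theorem for $p$-groups with that condition, and our Proposition \ref{p:extend} adapts to linking systems his way of controlling iterated centralizers with the three subgroups lemma. The homotopy equivalence is deduced from Dwyer's theory of ample collections \cite{Dw}, in place of the stable elements theorems used in \cite{BLOII}. The classification of finite simple groups is not used.

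Section \ref{s:defs} contains definitions, and Section \ref{s:tight} the basic properties of $p$-tight groups. In Section \ref{s:link} we show that morphisms in the linking category restrict and extend as they do for finite groups. This is applied to Sylow subgroups and saturation in Section \ref{s:sylow}, and to classifying spaces in Section \ref{s:homotopy}. Theorem \ref{ThC} is proved in Section \ref{s:ex}.

\bigskip

\noindent\textbf{Notation:} Throughout, $G$ is a locally finite group.
\begin{itemize}
\item Maps are composed from right to left, $c_g(x)=\up{g}x=gxg^{-1}$, and $T_G(P,Q)=\{g\in G\mid \up{g}P\le Q\}$.
\item $\Fin(P)$ is the poset of finite subgroups of $P$.
\item $Z_k(N)$ and $\gamma_k(N)$ are the terms of the upper and lower central series, with $Z_k(N)=1$ for $k\le0$ and $\gamma_1(N)=N$. Also, $N^m=\gen{x^m\mid x\in N}$.
\item For a finite $p$-subgroup $R\le G$, $O(R)=O^p(C_G(R))$ is the subgroup generated by the $p'$-elements of $C_G(R)$.
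\item A \emph{mod $p$ equivalence} is a map that induces an isomorphism on $H_*(-;\F_p)$, and $X_{hC}$ is the Borel construction of a $C$-space $X$.
\end{itemize}

\section{Fusion and linking systems over locally finite \texorpdfstring{$p$}{p}-groups}\label{s:defs}

Since Sylow subgroups are not available at the outset, we work with all $p$-subgroups of $G$ at once.

\begin{Defi}[{cf. \cite[Definitions 6.1 and 6.13]{BLOII}}]\label{d:FL}
Let $\calf=\calf(G)$ and $\call=\call(G)$ be the categories whose objects are the $p$-subgroups of $G$, where $\homf(P,Q)$ is the set of local conjugations from $P$ to $Q$, and
\[ \Mor_\call(P,Q)=\lim_{R\in\Fin(P)}T_G(R,Q)/O(R). \]
The composite $([y_{R'}])\circ([x_R])$ has component $[y_{R'}x_R]$ at $R$, where $R'=\up{x_R}R$. Let $\pi\colon\call\to\calf$ send $([x_R])$ to the union of the maps $c_{x_R}|_R$. For $g\in T_G(P,Q)$, let $\delta(g)\in\Mor_\call(P,Q)$ be the constant family $([g])$.
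\end{Defi}

The verification in the proof of \cite[Theorem 6.14]{BLOII} that $\call$ is a category, that $\pi$ is a functor, and that
\begin{equation}\label{e:axioms}
\pi(\delta(g))=c_g,\qquad \psi\circ\delta(x)=\delta(\pi(\psi)(x))\circ\psi\quad(\psi\in\Mor_\call(P,Q),\ x\in P),
\end{equation}
is valid for every locally finite group. The morphisms $\delta(1)$ are called inclusions, and restrictions and extensions of morphisms are defined using them. Directly from the definition, each morphism in $\call$ is a monomorphism, and factors as an isomorphism followed by an inclusion.

\begin{Defi}\label{d:centric}
A $p$-subgroup $P\le G$ is \emph{centric} if $C_U(\varphi(P))\le\varphi(P)$ for each morphism $\varphi\colon P\to U$ in $\calf$. A finite $p$-subgroup $R$ is \emph{quasicentric} if $O(R)$ is a $p'$-group. A $p$-subgroup is \emph{strongly quasicentric} if it contains a finite quasicentric subgroup.

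Let $\call^c$ and $\call^{sq}$ be the full subcategories of $\call$ on the centric and the strongly quasicentric subgroups. For a $p$-subgroup $S$, let $\barf_S(G)\subseteq\calf$ and $\barl{}^c_S(G)\subseteq\call^c$ be the full subcategories on the objects contained in $S$.
\end{Defi}

If $R$ is quasicentric and $R'\ge R$ is a finite $p$-subgroup, then $R'$ is quasicentric and $O(R')=O(R)\cap C_G(R')$. If $S$ is locally Sylow, then it suffices to take $U=S$ in the definition of ``centric''. So the objects of $\barl{}^c_S(G)$ are then the $\barf_S(G)$-centric subgroups in the usual sense, and the inclusion $\barl{}^c_S(G)\subseteq\call^c$ is an equivalence of categories.

\begin{Defi}\label{d:sat}
Let $\cale$ be a fusion system over a locally finite $p$-group $S$.
\begin{enuma}
\item $P\le S$ is \emph{fully automized} if $\Aut_\cale(P)$ is locally finite, and each of its $p$-subgroups is conjugate in $\Aut_\cale(P)$ to a subgroup of $\Aut_S(P)$.
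\item $P\le S$ is \emph{receptive} if each isomorphism $\varphi\colon Q\to P$ in $\cale$ extends to a morphism in $\cale$ from $N_\varphi=\{g\in N_S(Q)\mid\varphi c_g\varphi^{-1}\in\Aut_S(P)\}$ to $S$.
\item $\cale$ is \emph{saturated} if each subgroup of $S$ is isomorphic in $\cale$ to one that is fully automized and receptive, and $\cale$ is closed: a homomorphism lies in $\cale$ whenever its restrictions to finite subgroups do.
\end{enuma}
\end{Defi}

For discrete $p$-toral $S$, this agrees with the definition in \cite{BLOII}, by \cite[Proposition 1.5(b)]{BLO3} and \cite[Corollary 1.8]{BLO6}. Centric linking systems are defined word for word as in \cite[Definition 1.16]{BLOII}. In view of \eqref{e:axioms}, to say that $\barl{}^c_S(G)$ is a centric linking system means that for all objects $P$ and $Q$, the group $Z(P)$ acts freely on $\Mor_\call(P,Q)$ via $\delta$, and $\pi$ identifies the orbit set with $\homf(P,Q)$.

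We will often use Sylow's theorem in the following form.

\begin{Lem}\label{l:syl}
Let $A$ and $B$ be finite $p$-subgroups of $G$ that normalize a finite subgroup $W$, and whose images in $\Aut(W)$ generate a $p$-group. Then there is $c\in C_{\gen{A,B}}(W)$ such that $\gen{A,\up{c}B}$ is a $p$-group.
\end{Lem}

\begin{proof}
Let $T\ge A$ be a Sylow $p$-subgroup of the finite group $X=\gen{A,B}$. Then $X=TC_X(W)$, so $B$ is conjugate into $T$ by an element of $C_X(W)$.
\end{proof}

\section{Locally finite \texorpdfstring{$p$}{p}-tight groups}\label{s:tight}

By definition, $R\le R'$ is tight if and only if any two morphisms $R'\to U$ in $\calf$ that agree on $R$ are equal.

\begin{Prop}\label{p:examples}
\begin{enuma}
\item Strongly $p$-tight groups are $p$-tight. Every torsion subgroup of $\GL_n(K)$, for any field $K$, is locally finite and strongly $p$-tight.
\item Every locally finite $p$-artinian group is $p$-tight, and has countably many conjugacy classes of finite $p$-subgroups.
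\item Subgroups and finite products of $p$-tight groups are $p$-tight. If $N\nsg G$ is a $p'$-group and $G/N$ is $p$-tight, then so is $G$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a)} The first statement is clear. A torsion linear group is locally finite by Schur's theorem, and its centralizers are cut out by centralizers in the finite dimensional algebra $M_n(K)$.

\textbf{(b)} By \cite[Proposition 6.3 and Theorem 6.8]{BLOII}, there is a locally Sylow subgroup $S$, which is discrete $p$-toral and hence countable, and $\barf_S(G)$ is saturated. It suffices to consider sequences $(R_i)$ in $S$. By \cite[Lemma 3.4(b)]{BLOII}, restriction $\homf(R_{i+1},S)\to\homf(R_i,S)$ is injective for large $i$.

\textbf{(c)} An inclusion that is tight in a group is tight in each subgroup containing it. An inclusion in a product is tight if its projections are. If $RN/N\le R'N/N$ is tight, $g\in C_G(R)$, and $U=\gen{R',\up{g}R'}$ is a $p$-group, then $[g,R']\le N\cap U=1$.
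\end{proof}

\subsection{Bases}

\begin{Defi}
A \emph{base} of a $p$-subgroup $P\le G$ is a finite subgroup $R\le P$ such that $R\le R'$ is tight for each finite $R'$ with $R\le R'\le P$.
\end{Defi}

If $G$ is $p$-tight, then every $p$-subgroup has a base, since otherwise one could build an infinite sequence of inclusions that are not tight. The following immediate properties of a base $R$ of $P$ will be used without comment. Each finite subgroup of $P$ containing $R$ is a base of $P$, and $R$ is a base of each subgroup between $R$ and $P$. Isomorphisms in $\calf$ take bases to bases. Two morphisms $P\to U$ in $\calf$ that agree on $R$ are equal. In particular, $C_U(R)=C_U(P)$ for each $p$-subgroup $U\ge P$.

\begin{Lem}\label{l:structure}
Assume $G$ is $p$-tight, and let $U\le G$ be a $p$-subgroup.
\begin{enuma}
\item There is $m\ge1$ such that $N=C_U(U^m)$ is nilpotent of finite index in $U$, and $U^m\le Z(N)$.
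\item If $M\nsg U$, $Q\le U$, and $M\nleq Q$, then $N_M(Q)\nleq Q$.
\end{enuma}
\end{Lem}

\begin{proof}
The union of an increasing sequence $(X_i)$ of subgroups of $U$ has a base contained in some $X_k$, so the centralizers $C_U(X_i)$ become constant. Thus $U$ is a locally nilpotent torsion group with the minimal condition on centralizers. By \cite[Theorem A]{Br}, every such group has a nilpotent normal subgroup $N_0$ of finite index.

\textbf{(a)} Let $R$ be a base of $N_0$, and write $Z_i=Z_i(N_0)$. Commutators embed $Z_2/Z_1$ in $\Hom(R,Z_1)$, and $Z_{i+1}/Z_i$ in $\Hom(N_0,Z_i/Z_{i-1})$. So $U/Z_1$ has finite exponent $m$. Set $N=C_U(U^m)$. Then $U^m\le Z_1$, so $N\ge N_0$ and $U^m\le Z(N)$. The group $N_0/U^m$ has a finite characteristic central series with elementary abelian factors, and the finite $p$-group $N/N_0$ acts nilpotently on each factor. Hence $N/U^m$ and $N$ are nilpotent.

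\textbf{(b)} A finite $p$-group acting on a nontrivial abelian $p$-group has a nontrivial fixed point. So each nontrivial quotient of $U$ has nontrivial center, and the transfinite upper central series $(Z_\lambda(U))$ reaches $U$. The least $\lambda$ such that $M\cap Z_\lambda(U)\nleq Q$ is a successor, and $[M\cap Z_\lambda(U),Q]\le M\cap Z_{\lambda-1}(U)\le Q$.
\end{proof}

\begin{Prop}\label{p:locfin}
If $G$ is $p$-tight, then $\autf(P)$ is locally finite for each $p$-subgroup $P$.
\end{Prop}

\begin{proof}
Let $H\le G$ be finite. We first prove the following statement.
\begin{itemize}
\item[($*$)] Let $A,B\in\Fin(P)$ both contain a base $D$ of $P$, and let $f\colon A\to H$ and $g\colon B\to H$ be conjugations in $G$ that agree on $D$. Then $f$ extends to a conjugation $\gen{A,B}\to H$.
\end{itemize}
We use downward induction on $|D|\le|H|$. The claim is clear if $D=A$ or $D=B$. Otherwise $A_1=N_A(D)$ and $B_1=N_B(D)$ are larger than $D$. Set $J=\gen{A_1,B_1}$, and let $h\colon J\to G$ be a conjugation that extends $f|_D$. The groups $f(A_1)$, $g(B_1)$, and $h(J)$ all act on $f(D)$ through the $p$-group $\Aut_{h(J)}(f(D))$. By Lemma \ref{l:syl}, after conjugating $g$ by an element of $C_H(f(D))$ and then $h$ by an element of $C_G(f(D))$, we can assume that these three groups generate a $p$-group. Since $D$ is a base, $h$ now agrees with $f$ on $A_1$ and with $g$ on $B_1$. So $h(J)\le H$.

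By induction, applied with $A_1$ in the role of $D$, $f$ extends to $f'\colon\gen{A,J}\to H$. By Lemma \ref{l:syl} again, after conjugating $g$ by an element of $C_H(f(D))$, the group $\gen{f'(B_1),g(B_1)}$ is a $p$-group, and so $f'$ and $g$ agree on $B_1$. A second application of the induction hypothesis proves ($*$).

Now fix $\alpha_1,\dots,\alpha_n\in\autf(P)$, a base $R$ of $P$, and $g_i\in G$ such that $\alpha_i|_R=c_{g_i}|_R$. Set $A=\gen{R,\alpha_1(R),\dots,\alpha_n(R)}$ and $H=\gen{A,g_1,\dots,g_n}$. Choose $M$ of largest order such that $A\le M\le P$ and there is a conjugation $f\colon M\to H$ with $f|_A=\Id$. Then $c_{g_i}f\alpha_i^{-1}\colon\alpha_i(M)\to H$ agrees with $f$ on the base $\alpha_i(R)$. By ($*$) and the choice of $M$, we have $\alpha_i(M)=M$. So $\gen{\alpha_1,\dots,\alpha_n}$ acts on the finite group $M$, and acts faithfully since $M\ge R$.
\end{proof}

\subsection{Constructing \texorpdfstring{$p$}{p}-subgroups}

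From now until the end of Section \ref{s:homotopy}, we make the assumptions of Theorem \ref{ThA}. Note that they hold for all finite groups.

\begin{Hyp}\label{h:main}
$G$ is locally finite and $p$-tight. Either it has countably many conjugacy classes of finite $p$-subgroups, or it is strongly $p$-tight.
\end{Hyp}

\begin{Lem}\label{l:glue}
Let $V$ be a locally finite $p$-group. Assume we are given homomorphisms $f_X\colon X\to G$, for all $X$ in a cofinal subset of $\Fin(V)$, such that $f_Y|_X$ is $G$-conjugate to $f_X$ whenever $X\le Y$. Then there is a homomorphism $f\colon V\to G$ such that each $f|_X$ is $G$-conjugate to $f_X$.

In particular, for each directed system $(P_\lambda)$ in $\calf$, there are compatible morphisms $P_\lambda\to U$ to a $p$-subgroup $U$ that is the union of their images.
\end{Lem}

\begin{proof}
By restricting, we can define $f_X$ for all $X\in\Fin(V)$. After dividing $V$ by the union of the kernels, we can assume that the $f_X$ are injective. If $V$ is countable, write it as the union of a sequence $X_1\le X_2\le\cdots$ of finite subgroups, and conjugate the $f_{X_i}$ one at a time to make them compatible.

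Assume $G$ has countably many classes of finite $p$-subgroups. There is $X\in\Fin(V)$ such that $f_Y(X)\le f_Y(Y)$ is tight for all finite $Y\ge X$, since otherwise the countable case would yield a sequence in $G$ of inclusions that are not tight. Let $x_1,\dots,x_r$ be the elements of $X$. To $v\in V$, assign the $G$-conjugacy class of the tuple $f_Y(x_1,\dots,x_r,v)$, for any finite $Y\ge\gen{X,v}$. By tightness, distinct elements are assigned distinct classes. So $V$ is countable.

If $G$ is strongly $p$-tight, then in the same way there is $X$ such that $C_G(f_Y(X))=C_G(f_Y(Y))$ for all finite $Y\ge X$. Each such $f_Y$ has exactly one conjugate that extends $f_X$, and we let $f$ be the union of these.
\end{proof}

\begin{Lem}\label{l:index}
If $R$ is a base of a finite $p$-subgroup $Q$, and $Q\le H\in\Fin(G)$, then $[C_H(R):C_H(Q)]$ is prime to $p$.
\end{Lem}

\begin{proof}
Using a subnormal series, we can assume $R\nsg Q$. Then $Q$ normalizes some Sylow $p$-subgroup $T$ of $C_H(R)$, and $T\le C_{TQ}(R)=C_{TQ}(Q)$.
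\end{proof}

\begin{Lem}\label{l:amalg}
Let $R$ be a base of $P$, and let $V\le G$ be a finite $p$-subgroup such that $R\nsg V$ and each element of $\Aut_V(R)$ extends to an element of $\autf(P)$. Then there is a local conjugation $\varphi\colon P\to G$ such that $\varphi|_R=\Id$ and $V$ normalizes $\varphi(P)$. If $\varphi'$ is another one, then $\varphi'\varphi^{-1}$ and $\Id_V$ extend to an isomorphism $\varphi(P)V\to\varphi'(P)V$ in $\calf$.
\end{Lem}

\begin{proof}
The extensions $\alpha_v$ of the $c_v|_R$ are unique, so they define an action of $V$ on $P$. Let $Q$ be a finite invariant subgroup with $R\le Q\le P$. Call a conjugation $f\colon Q\to G$ \emph{equivariant} if $f|_R=\Id$ and $V$ normalizes $f(Q)$. Since $R$ is a base, this implies that $f\alpha_v=c_vf$ for all $v\in V$.

To see that there is such an $f$, choose a finite subgroup $H$ that contains $Q$, $V$, and elements inducing each $\alpha_v|_Q$. Set $X=C_H(R)V$ and $Y=N_X(Q)$. Then $X=C_H(R)Y$ and $Y\ge C_H(Q)$, so $[X:Y]$ is prime to $p$ by Lemma \ref{l:index}. Hence $V\le\up{g}Y$ for some $g\in C_H(R)$, and $c_g|_Q$ is equivariant.

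We claim that any two equivariant maps $f$ and $f'$ are conjugate under $C_G(V)$. Choose an invariant series $R=Q_0\nsg Q_1\nsg\cdots\nsg Q_n=Q$ such that $V$ acts trivially on its factors. Assume $f=f'$ on $Q_i$, and set $W=f(Q_i)V$. For $x\in Q_{i+1}$ and $v\in V$,
\[ f(x)vf(x)^{-1}=f\bigl(x\alpha_v(x)^{-1}\bigr)v\qquad\text{where}\qquad x\alpha_v(x)^{-1}\in Q_i, \]
and similarly for $f'$. So $f(x)$ and $f'(x)$ normalize $W$ and induce the same automorphism of it. By Lemma \ref{l:syl}, after conjugating $f'$ by an element of $C_G(W)$, the two images of $Q_{i+1}$ generate a $p$-group, and hence $f=f'$ on $Q_{i+1}$. The claim follows by induction, and it implies the last statement of the lemma.

By the claim, Lemma \ref{l:glue} applies to the homomorphisms $Q\rtimes V\to G$ given by $(x,v)\mapsto f(x)v$. Conjugate the resulting homomorphism $P\rtimes V\to G$ so that it is the identity on $V$, and let $\varphi$ be its restriction to $P$.
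\end{proof}

\section{Quasicentric subgroups and the linking category}\label{s:link}

\begin{Lem}\label{l:centric}
If $R$ is a base of a centric subgroup $P$, then $R$ is quasicentric, and the natural map $Z(P)\to C_G(R)/O(R)$ is an isomorphism. Thus $\call^c\subseteq\call^{sq}$.
\end{Lem}

\begin{proof}
Let $B\le C_G(R)$ be a finite $p$-subgroup, and apply Lemma \ref{l:amalg} with $V=RB$. In the $p$-group $\varphi(P)V$, the subgroup $B$ centralizes the base $R$ of $\varphi(P)$, and hence centralizes $\varphi(P)$. Since $P$ is centric, $B\le Z(\varphi(P))$. So $B$ is $C_G(R)$-conjugate to a subgroup of $Z(P)$. Also, distinct elements of $Z(P)$ are not $C_G(R)$-conjugate, since $R$ is a base.

By Burnside's transfer theorem, each finite subgroup of $C_G(R)$ therefore has a normal $p$-complement with abelian quotient. So $O(R)$ is a $p'$-group, $C_G(R)/O(R)$ is abelian, and $Z(P)$ maps isomorphically onto it.
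\end{proof}

For strongly quasicentric $P$, let $A(P)$ be the kernel of $\pi\colon\autl(P)\to\autf(P)$. Note that $\delta\colon N_U(P)\to\autl(P)$ is injective for each $p$-subgroup $U\ge P$. Points (b) and (c) below are well known for finite groups (cf. \cite[\S\,3]{BCGLO}).

\begin{Lem}\label{l:link}
Let $P$ and $Q$ be strongly quasicentric.
\begin{enuma}
\item For each quasicentric base $R$ of $P$, restriction is an isomorphism from $A(P)$ to the $p$-group $A(R)=C_G(R)/O(R)$. The group $A(P)$ acts freely on $\Mor_\call(P,Q)$ with orbit set $\homf(P,Q)$, and $\autl(P)$ is locally finite.
\item A morphism in $\Mor_\call(P,Q)$ is determined by its restriction to any strongly quasicentric subgroup of $P$.
\item Let $P\nsg P'$ be $p$-subgroups, and fix $\psi\in\Mor_\call(P,Q)$. Assume that for each $x\in P'$ there is $y\in Q$ such that $\psi\delta(x)=\delta(y)\psi$. Then $\psi$ extends to $\psi'\in\Mor_\call(P',Q)$, and $\pi(\psi')(x)=y$.
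\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} For finite $R'$ with $R\le R'\le P$, the map $A(R')\to A(R)$ is injective since $O(R')=O(R)\cap C_G(R')$, and is surjective by Lemma \ref{l:index}. For $\varphi\in\homf(P,Q)$, the set of lifts of $\varphi|_{R'}$ to $\Mor_\call(R',Q)$ is a torsor under $A(R')$. So these sets form an inverse system of bijections, whose limit is a torsor under $A(P)$. The last statement now follows from Proposition \ref{p:locfin}.

\textbf{(b,c)} First let $P\nsg P'$ be finite and quasicentric. If $[g],[g']\in\Mor_\call(P',Q)$ agree on $P$, then $o=g^{-1}g'\in O(P)$. For $x\in P'$, the elements $x$ and $\up{o}x$ lie in the $p$-group $g^{-1}Qg$ and are congruent modulo $O(P)$, so they are equal. Hence $o\in O(P')$ and $[g]=[g']$. Point (b) follows, since subgroups of finite $p$-groups are subnormal.

Still with $P'$ finite, let $\psi=[g]$ be as in (c). The hypothesis says that $g^{-1}yg\in xO(P)$. So $g^{-1}Qg\cap P'O(P)$ is a complement to $O(P)$ in $P'O(P)$, and equals $\up{o}P'$ for some $o\in O(P)$ by Sylow's theorem. Then $[go]$ is the required extension. In general, apply this to $X\cap P\nsg X$ for all large $X\in\Fin(P')$. The resulting extensions are compatible by (b).
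\end{proof}

The next lemma says that $p$-subgroups of $\autl(P)$ can be realized in $G$.

\begin{Lem}\label{l:realize}
Let $P$ be strongly quasicentric, and let $V\le\autl(P)$ be a $p$-subgroup that contains $\delta(P)$. Then there are a $p$-subgroup $U\le G$, a group isomorphism $f\colon V\to U$, and $\psi\in\Mor_\call(P,U)$, such that
\[ \psi\circ v=\delta(f(v))\circ\psi\qquad\text{for all $v\in V$.} \]
If $X\le G$ is a $p$-subgroup with $P\nsg X$ and $\delta(X)\le V$, then $\psi$ extends to a morphism $X\to U$ in $\call$ whose image in $\calf$ is $f\delta$.
\end{Lem}

\begin{proof}
We consider those $Y\in\Fin(V)$ for which $R_Y=\{x\in P\mid\delta(x)\in Y\}$ is quasicentric. By \eqref{e:axioms}, $R_Y$ is $Y$-invariant, and by Lemma \ref{l:link}(b), restriction embeds $Y$ in $\autl(R_Y)=N_G(R_Y)/O(R_Y)$. By Sylow's theorem, this embedding has a lift $f_Y\colon Y\to N_G(R_Y)$, unique up to conjugation by $O(R_Y)$. For $Y\le Y'$, the restriction of $f_{Y'}$ is such a lift. So Lemma \ref{l:glue} gives an injective homomorphism $f\colon V\to G$. Set $U=f(V)$.

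Let $\Psi_Y$ be the set of all $\chi\in\Mor_\call(R_Y,U)$ such that $\chi\circ v|_{R_Y}=\delta(f(v))\circ\chi$ for all $v\in Y$. These are the classes $[g]$ for which $c_g^{-1}f|_Y$ is one of the above lifts. Hence $\Psi_Y$ is nonempty, and $C_G(f(Y))$ acts transitively on it from the left, with stabilizer $O(f(Y))$. Once $f(Y)$ is a base of $U$, the restriction maps $\Psi_{Y'}\to\Psi_Y$ are thus bijective by Lemma \ref{l:link}(a). Any element of $\lim_Y\Psi_Y$ defines a suitable $\psi$. The last statement follows from Lemma \ref{l:link}(c).
\end{proof}

\section{Sylow subgroups and saturation}\label{s:sylow}

We prove a Sylow theorem for all normalizers at once. Fix a $p$-subgroup $P\le G$ and a group $K$ with $\Inn(P)\le K\le\autf(P)$.

\begin{Defi}
A \emph{$K$-extension} is a morphism $\iota\colon P\to U$ in $\calf$ such that $\iota(P)\nsg U$, and such that its \emph{automizer} $\iota^{-1}\Aut_U(\iota(P))\iota$ is contained in $K$. A \emph{map} of $K$-extensions is a morphism in $\calf$ that commutes with the maps $\iota$. A $K$-extension is \emph{maximal} if each map from it to a $K$-extension is an isomorphism, and is \emph{finite} if $[U:\iota(P)]<\infty$.
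\end{Defi}

We usually identify $P$ with $\iota(P)$. Every $K$-extension maps to a maximal one. Otherwise, using Lemma \ref{l:glue} at limit ordinals, we could construct arbitrarily long well ordered chains of maps that are not onto, and hence $p$-subgroups of cardinality greater than $|G|$.

Let $U$ be a maximal $K$-extension. It is centric, since for each morphism $\varphi\colon U\to U'$, the group $\varphi(U)C_{U'}(\varphi(U))$ is a $K$-extension. Let $m$ and $N=C_U(U^m)$ be as in Lemma \ref{l:structure}. We say that $R\in\Fin(U)$ is \emph{large} if
\begin{enumerate}[\rm(1)]
\item $R$ is a base of $U$, and $U=RN$;
\item $R^m$ is a base of $U^m$; and
\item $\gamma_j(R\cap N)$ is a base of $\gamma_j(N)$ for each $j\ge1$.
\end{enumerate}
Large subgroups exist, since only finitely many of the $\gamma_j(N)$ are nontrivial. Fix one of them, $R$. Each $Q$ with $RP\le Q\le U$ is strongly quasicentric by Lemma \ref{l:centric}, and we set
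\[ \Gamma(Q)=\{\psi\in\autl(Q)\mid \pi(\psi)(P)=P,\ \pi(\psi)|_P\in K\}. \]
We regard $N_U(Q)$ as a subgroup of $\Gamma(Q)$ via $\delta$. By \eqref{e:axioms}, $Q$ is then normal in $\Gamma(Q)$, and $\psi$ acts on it by conjugation as $\pi(\psi)$. The following is the main step.

\begin{Prop}\label{p:extend}
Every $p$-subgroup of $\Gamma(U)$ lies in $U$. For each $Q$ with $RP\le Q\le U$, every element of $\Gamma(Q)$ extends to a unique element of $\Gamma(U)$.
\end{Prop}

\begin{proof}
If $V\le\Gamma(U)$ is a $p$-subgroup containing $U$, then Lemma \ref{l:realize} gives a map of $K$-extensions $U\to f(V)$, and so $V=U$ by maximality. Since $U\nsg\Gamma(U)$, this proves the first statement.

In the rest of the proof, $Q$ always denotes a subgroup between $RP$ and $U$. By Lemma \ref{l:link}(b,c), extensions are unique, and if $\psi\in\Gamma(Q)$ normalizes a subgroup $Q'$ with $Q\le Q'\le N_U(Q)$, then it extends to an element of $\Gamma(Q')$ that acts on $Q'$ in the same way. Also, extensions pass to unions of chains.

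Set $Z_k=Z_k(N)$, $\gamma_j=\gamma_j(N)$, and $Q^\circ=Q\cap N$. By (2), $Q^\circ=C_Q(Q^m)$, so $Q^\circ\nsg\Gamma(Q)$. For $k\ge1$ and $Q\ge Z_{k-1}$, let $\Sigma_k(Q)$ be the group of those elements of $\Gamma(Q)$ that normalize each term and centralize each factor of the series
\[ 1=Z_0\le Z_1\le\cdots\le Z_{k-1}\le Q^\circ\le Q. \]
A $p'$-element of $\Sigma_k(Q)$ acts trivially on $Q$ by coprime action, and hence lies in the $p$-group $A(Q)$. So $\Sigma_k(Q)$ is a $p$-group. We will prove by induction on $k$ that
\begin{equation}\label{e:Sigma}
\Sigma_k(Q)=N_{Z_k}(Q)\qquad\text{for all $Q\ge Z_{k-1}$.}
\end{equation}
Clearly $N_{Z_k}(Q)\le\Sigma_k(Q)$. Write $\Sigma=\Sigma_k(Q)$. By induction, $Z_i=\Sigma_i(Q)$ for $1\le i<k$. Hence $Z_1,\dots,Z_{k-1}$ and $\Sigma$ are, one after the other, seen to be normal in $\Gamma(Q)$. Set $X_j=N_{\gamma_j}(Q)\le\Gamma(Q)$.

\smallskip
\noindent\textbf{Step 1:} \emph{$[\Sigma,X_k]=1$.} We have $[\Sigma,Q^\circ]\le Z_{k-1}$ and $[Z_i,\gamma_j]\le Z_{i-j}$. By the three subgroups lemma and induction on $j$, this gives $[\Sigma,\gamma_j(Q^\circ)]\le Z_{k-j}$ for all $j\ge1$. So $\Sigma$ centralizes $\gamma_k(Q^\circ)$, which by (3) contains a base of $X_k$. Apply Lemma \ref{l:realize} to the $p$-group $V=\Sigma N_U(Q)$. The embedding $f\colon V\to G$ restricts to a local conjugation on $N_U(Q)$. So in the $p$-subgroup $f(V)$ of $G$, the group $f(\Sigma)$ centralizes a base of $f(X_k)$, and hence centralizes $f(X_k)$.

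\smallskip
\noindent\textbf{Step 2:} \emph{$[\Sigma,X_j]\le Z_{k-j}$ for $1\le j\le k$.} We use downward induction on $j$, starting from Step 1. Let $j<k$. Since $[X_j,Q^\circ]\le Q\cap\gamma_{j+1}\le X_{j+1}$, we have
\[ [[X_j,Q^\circ],\Sigma]\le Z_{k-j-1}\qquad\text{and}\qquad [[Q^\circ,\Sigma],X_j]\le[Z_{k-1},\gamma_j]\le Z_{k-j-1}. \]
So $[[\Sigma,X_j],Q^\circ]\le Z_{k-j-1}$ by the three subgroups lemma. Since also $[\Sigma,X_j]\le\Sigma$, this shows that $[\Sigma,X_j]\le\Sigma_{k-j}(Q)=Z_{k-j}$.

\smallskip
\noindent\textbf{Step 3:} By Step 2, $[\Sigma,X_1]\le Z_{k-1}\le Q$. So each $a\in\Sigma$ normalizes $QX_1$, and since $(QX_1)^\circ=X_1$, it extends to an element of $\Sigma_k(QX_1)$. If $Q<U$, then $N\nleq Q$ by (1), and $QX_1>Q$ by Lemma \ref{l:structure}(b). This applies to every $Q\ge Z_{k-1}$, so by Zorn's lemma, $a$ extends to some $a'\in\Sigma_k(U)$. By the first statement of the proposition, $a'\in U$. It centralizes $Z_1\ge U^m$, so it lies in $N$. Since $[a',N]\le Z_{k-1}$, it lies in $Z_k$. This proves \eqref{e:Sigma}.

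\smallskip
Finally, fix $\psi\in\Gamma(Q)$ with $Q<U$, and let $k$ be least such that $Z_k\nleq Q$. Then $N_{Z_k}(Q)$ is normal in $\Gamma(Q)$ by \eqref{e:Sigma}, and is not contained in $Q$ by Lemma \ref{l:structure}(b). So $\psi$ extends to the larger group $QN_{Z_k}(Q)$. By Zorn's lemma, it extends to $U$.
\end{proof}

\begin{Lem}\label{l:isolate}
Let $U$ be a maximal $K$-extension, and let $R\le U$ be large. For each map of $K$-extensions $\varphi\colon RP\to U'$, there is a map of $K$-extensions $U'\to U$.
\end{Lem}

\begin{proof}
By Zorn's lemma, there is a maximal pair $(W,\chi)$ where $\varphi(RP)\le W\le U'$ and $\chi\in\homf(W,U)$ extends $\varphi^{-1}$. Set $Q=\chi(W)$, and lift $\chi$ to an isomorphism $\psi\colon W\to Q$ in $\call$. Then $\psi\delta(N_{U'}(W))\psi^{-1}$ is a $p$-subgroup of $\Gamma(Q)$. By Proposition \ref{p:extend}, it extends to a $p$-subgroup of $\Gamma(U)$, and hence lies in $\delta(N_U(Q))$. By Lemma \ref{l:link}(c), $\chi$ extends to $N_{U'}(W)$. So $W=U'$ by Lemma \ref{l:structure}(b).
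\end{proof}

\begin{Lem}\label{l:join}
If the automizers of two finite $K$-extensions generate a $p$-group, then both extensions map to a common $K$-extension.
\end{Lem}

\begin{proof}
Write the extensions as $\iota_i\colon P\to U_i=\iota_i(P)F_i$, with $F_i$ finite ($i=1,2$). The automorphisms of $P$ induced by $F_1$ and $F_2$ generate a finite $p$-group, which leaves some base $B$ of $P$ invariant. After conjugating each $U_i$ in $G$, we can assume $\iota_i|_B=\Id$. After conjugating $U_2$ by an element of $C_G(B)$, we can also assume that $V=\gen{B,F_1,F_2}$ is a $p$-group (Lemma \ref{l:syl}). Let $\varphi$ be as in Lemma \ref{l:amalg}. Then $\varphi(P)V$ is a $K$-extension. The last statement of that lemma, applied to $BF_i$, gives maps $U_i\cong\varphi(P)F_i\le\varphi(P)V$.
\end{proof}

\begin{Thm}\label{t:sylow}
Let $\iota\colon P\to U$ be a maximal $K$-extension.
\begin{enuma}
\item For each $K$-extension $\iota'\colon P\to U'$, there are $\chi\in\homf(U',U)$ and $\kappa\in K$ such that $\chi\iota'\kappa=\iota$.
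\item Each $p$-subgroup of $K$ is $K$-conjugate to a subgroup of the automizer of $U$.
\end{enuma}
\end{Thm}

\begin{proof}
\textbf{(a)} We can assume that $U'$ is maximal. Let $R\le U$ and $R'\le U'$ be large. The automorphisms of $P$ induced by $R$ and $R'$ generate a finite subgroup of $K$ by Proposition \ref{p:locfin}. By Sylow's theorem, after replacing $\iota'$ by $\iota'\kappa$ for some $\kappa\in K$, they generate a $p$-group. So $RP$ and $R'P$ map to a common $K$-extension by Lemma \ref{l:join}, and that extension maps to $U$ by Lemma \ref{l:isolate}. Thus $R'P$ maps to $U$. By Lemma \ref{l:isolate} applied to $U'$, there is a map $U\to U'$. It is an isomorphism since $U$ is maximal, and we let $\chi$ be its inverse.

\textbf{(b)} Let $K_1\le K$ be a $p$-subgroup; we can assume that it contains $\Inn(P)$. Let $U_1$ be a maximal $K_1$-extension, with large subgroup $R_1$. By (a), it suffices to show that the automizer of $U_1$ is $K_1$. Given $\alpha\in K_1$, choose an $\alpha$-invariant base $B$ of $P$ and a $p$-element $g\in N_G(B)$ that induces $\alpha|_B$. Lemma \ref{l:amalg}, with $V=B\gen{g}$, gives a finite $K_1$-extension whose automizer contains $\alpha$. By Lemma \ref{l:join}, it and $R_1P$ map to a common $K_1$-extension, which maps to $U_1$ by Lemma \ref{l:isolate}. So $\alpha$ lies in the automizer of $U_1$.
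\end{proof}

\begin{Thm}\label{t:sat}
Under Hypotheses \ref{h:main}, points \textup{(a)} and \textup{(b)} of Theorem \ref{ThA} hold.
\end{Thm}

\begin{proof}
Take $P=1$, so that every $p$-subgroup is a $K$-extension, and let $U$ be a maximal one. It is locally Sylow by Theorem \ref{t:sylow}(a). If $S$ is any locally Sylow subgroup, then there is a morphism $U\to S$, and it is an isomorphism by maximality. So $S$ is also a maximal extension, and in particular a maximal $p$-subgroup. It is nilpotent-by-finite by Lemma \ref{l:structure}.

The system $\barf_S(G)$ is closed by definition. Fix $P\le S$, set $K=\autf(P)$, and choose a maximal $K$-extension $U$. After mapping $U$ into $S$ and replacing $P$ by its image, we have $P\nsg U\le S$, and then $U=N_S(P)$ by maximality. So $P$ is fully automized by Proposition \ref{p:locfin} and Theorem \ref{t:sylow}(b).

Now, $U$ is also a maximal $K_0$-extension, where $K_0=\Aut_S(P)$. For each isomorphism $\varphi\colon Q\to P$ in $\barf_S(G)$, the morphism $\varphi^{-1}\colon P\to N_\varphi$ is a $K_0$-extension. By Theorem \ref{t:sylow}(a), there are $\chi\in\homf(N_\varphi,U)$ and $u\in U$ such that $c_u\chi|_Q=\varphi$. Thus $P$ is receptive.
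\end{proof}

\section{The homotopy type of the linking system}\label{s:homotopy}

We compare $BG$ with $|\call^{sq}|$ using finite subgroups, and then compare $|\call^{sq}|$ with $|\call^c|$. In both steps, $p$-tightness takes the place of induction on the order.

\subsection{Ample collections}

A poset $\cald$ on which a group $C$ acts is \emph{$C$-ample} if $|\cald|_{hC}\to BC$ is a mod $p$ equivalence. Our posets consist of subgroups, and $C$ acts by conjugation. We write $\cald_{\ge Q}$ for the set of members of $\cald$ that contain $Q$. We will use the following theorem, which goes back to Brown and Webb (see \cite{Dw}): if $C$ is finite of order divisible by $p$, then the poset $\cals_p(C)$ of its nontrivial $p$-subgroups is $C$-ample.

\begin{Lem}\label{l:prune}
Let $\cale\subseteq\cald$ be $C$-invariant sets of subgroups of some group containing $C$. If $\cale_{\ge Q}$ is $C_C(Q)$-ample for each $Q\in\cald\smallsetminus\cale$, then $\cale$ is $C$-ample if and only if $\cald$ is.
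\end{Lem}

\begin{proof}
The hypothesis also holds for $Q\in\cale$, since $\cale_{\ge Q}$ then has a least element. Let $X$ be the realization of the bisimplicial set of chains $Q_0\le\cdots\le Q_m\le E_0\le\cdots\le E_n$, where $Q_i\in\cald$ and $E_j\in\cale$. The projection $X\to|\cale|$ is equivariant, and is a homotopy equivalence since the poset of members of $\cald$ below $E_0$ has a largest element. The map $X_{hC}\to|\cald|_{hC}$ is, in simplicial degree $m$, a disjoint union of maps $|\cale_{\ge Q_m}|_{hY}\to BY$, where $Y$ is the stabilizer of a chain $Q_0\le\cdots\le Q_m$. Each of these is a mod $p$ equivalence by the Serre spectral sequence for the normal subgroup $C_C(Q_m)\nsg Y$.
\end{proof}

When $R=1$, the next lemma is essentially Dwyer's theorem \cite{Dw} that the centric subgroups form an ample collection.

\begin{Lem}\label{l:finite}
Let $R$ be a $p$-subgroup of a finite group $H$. Let $\cald$ be a $C_H(R)$-invariant set of $p$-subgroups of $H$ containing $R$, which is closed under $p$-overgroups and includes all subgroups that contain $R$ and are centric in $H$. Then $\cald$ is $C_H(R)$-ample.
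\end{Lem}

\begin{proof}
We use downward induction on $|R|$. The result is clear if $R\in\cald$. Otherwise $R$ is not centric, so the normal subgroup $C=C_H(R)R/R$ of $W=N_H(R)/R$ has order divisible by $p$. By the induction hypothesis and Lemma \ref{l:prune}, we can replace $\cald$ by the set of all $p$-subgroups $Q>R$. The map $Q\mapsto N_Q(R)/R$ from this poset to $\cals_p(W)$ is equivariant and a homotopy equivalence. By the Serre spectral sequence for the central subgroup $Z(R)$ of $C_H(R)$, it thus suffices to show that $\cals_p(W)$ is $C$-ample.

Set $\cale=\{E\in\cals_p(W)\mid E\cap C\ne1\}$. It retracts onto $\cals_p(C)$ by $E\mapsto E\cap C$, so it is $C$-ample. For $Q\in\cals_p(W)\smallsetminus\cale$, the maps $E\mapsto C_{E\cap C}(Q)$ and $D\mapsto DQ$ are inverse equivariant homotopy equivalences between $\cale_{\ge Q}$ and $\cals_p(C_C(Q))$. These posets are nonempty since the Sylow $p$-subgroups of $W$ lie in $\cale$, and hence they are $C_C(Q)$-ample. Now apply Lemma \ref{l:prune}.
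\end{proof}

\begin{Prop}\label{p:ample}
Let $\calc$ be the set of finite quasicentric $p$-subgroups of $G$. Then $\calc_{\ge R}$ is $C_G(R)$-ample for each finite $p$-subgroup $R\le G$.
\end{Prop}

\begin{proof}
Assume otherwise. We can choose a counterexample $R$ that is a base of every counterexample containing it. Indeed, if this were not possible, there would be an increasing sequence $(R_i)$ where no $R_i$ is a base of $R_{i+1}$, and its union would have no base. Clearly $R\notin\calc$.

Let $\cald$ be the set of finite $p$-subgroups $Q\ge R$ such that either $Q\in\calc$, or $R$ is not a base of $Q$. It is $C_G(R)$-invariant, is closed under finite $p$-overgroups, and contains no counterexample. By Lemma \ref{l:prune}, applied to $\calc_{\ge R}\subseteq\cald$, the poset $\cald$ is not $C_G(R)$-ample.

Since $R\notin\calc$, the finite subgroups $H\ge R$ such that $C_H(R)$ has no normal $p$-complement are cofinal in $\Fin(G)$. Fix such an $H$, and let $\cald_H$ be the set of members of $\cald$ contained in $H$. If $Q\ge R$ is centric in $H$, then by Lemma \ref{l:centric} applied to the group $H$, the subgroup $R$ is not a base of $Q$ in $H$, and hence not in $G$. So $Q\in\cald_H$, and $\cald_H$ is $C_H(R)$-ample by Lemma \ref{l:finite}. Since homology commutes with directed unions, $\cald$ is $C_G(R)$-ample, a contradiction.
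\end{proof}

\begin{Prop}\label{p:sq}
There is a homotopy equivalence $|\call^{sq}|\pcom\simeq BG\pcom$.
\end{Prop}

\begin{proof}
Let $\calt$ be the category with object set $\calc$ and morphism sets $T_G(R,R')$, and let $\call_f\subseteq\call^{sq}$ be the full subcategory on $\calc$. Then $\calt$ is the Grothendieck construction for the action of $G$ on $\calc$, so $|\calt|\simeq|\calc|_{hG}$ by \cite{Th}. The map $|\calc|_{hG}\to BG$ is a mod $p$ equivalence by Proposition \ref{p:ample} with $R=1$. The functor $\calt\to\call_f$ divides each morphism set by the free action of the locally finite $p'$-group $O(R)$ at its source, and so $|\calt|\to|\call_f|$ is a mod $p$ equivalence by \cite[Proposition 2.4]{BLOII}.

Finally, we argue as in \cite[Proposition 6.15]{BLOII}. For each strongly quasicentric $P$, the overcategory $\call_f{\downarrow}P$ is equivalent to the nonempty directed poset $\calc\cap\Fin(P)$. So $|\call_f|\simeq|\call^{sq}|$ by Quillen's Theorem A \cite{Qu}.
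\end{proof}

\subsection{Passing to centric subgroups}

For finite linking systems, the inclusion of the centric into the quasicentric part is shown to be a homotopy equivalence in \cite{BCGLO}, by adding one conjugacy class at a time. We need a different induction. For strongly quasicentric $P\le Q$, we regard $A(Q)$ as a subgroup of $A(P)$ by restriction (Lemma \ref{l:link}(b)).

\begin{Lem}\label{l:Q0}
Fix a strongly quasicentric subgroup $P$. Each $p$-subgroup $Q\ge P$ has a largest subgroup $Q_0\ge P$ such that $A(Q_0)=A(P)$. If $Q\le Q'$, then $N_Q(Q_0)\le N_{Q'}(Q'_0)$.
\end{Lem}

\begin{proof}
Fix a finite quasicentric $R\le P$, a finite $F$ with $R\le F\le Q$, and $a\in A(P)$. Consider the subgroups $D$ with $R\le D\le F$ and $a\in A(D)$. We show by downward induction that each of them lies in a unique maximal one. Let $F_1,F_2>D$ be maximal, and set $J=\gen{N_{F_1}(D),N_{F_2}(D)}$. By \eqref{e:axioms}, $a$ commutes with $\delta(J)$ in $\autl(D)$, so $a\in A(J)$ by Lemma \ref{l:link}(c). If $F_3\ge J$ is maximal, then $F_1=F_3=F_2$ by the induction hypothesis for $N_{F_1}(D)$ and $N_{F_2}(D)$.

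Taking $D=R$ and forming the union over all $F$, we get a largest subgroup $Q_a$ between $R$ and $Q$ such that $a\in A(Q_a)$. It contains $P$, and $Q_0=\bigcap_{a\in A(P)}Q_a$ is as required.

If $Q\le Q'$ and $x\in N_Q(Q_0)$, then $Q_0\le Q_0'$ and $A(Q'_0)=A(Q_0)$. Conjugating by $x$ gives $Q_0\le\up{x}Q'_0$ and $A(\up{x}Q'_0)=A(Q_0)$. So $\up{x}Q'_0\le Q'_0$, with equality since $x$ has finite order.
\end{proof}

\begin{Prop}\label{p:c-sq}
The inclusion $|\call^c|\subseteq|\call^{sq}|$ is a homotopy equivalence.
\end{Prop}

\begin{proof}
By Quillen's Theorem A, it suffices to show that the undercategory $P{\downarrow}\call^c$ is contractible for each strongly quasicentric $P$. Call a morphism $P\to Q$ in $\call^{sq}$ \emph{strict} if the induced map $A(Q)\to A(P)$ is not onto. There is no infinite sequence $P_1\to P_2\to\cdots$ of strict morphisms: its union (Lemma \ref{l:glue}) would have a quasicentric base in the image of some $P_k$, contradicting Lemma \ref{l:link}(a). So by well founded induction, we can assume that $Q{\downarrow}\call^c$ is contractible whenever there is a strict morphism $P\to Q$.

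By Lemma \ref{l:link}(b), $P{\downarrow}\call^{sq}$ is a preordered set. We write $\preceq$ for its ordering, denote objects by their targets, and identify $P$ with its image in each target. Let $\calx=P{\downarrow}\call^c$, and let $\caly\supseteq\calx$ consist of the objects that are centric or strict. For $Q\in\caly$, the set of members of $\calx$ above $Q$ is $Q{\downarrow}\call^c$, and this is contractible by assumption or since it has an initial object. So $|\calx|\simeq|\caly|$, and it remains to contract $\caly$.

Set $n(Q)=N_Q(Q_0)$. This is order preserving by Lemma \ref{l:Q0}, and $n(Q)_0=Q_0\nsg n(Q)$. It sends $\caly$ to itself: either $Q_0=Q=n(Q)$, or $n(Q)>Q_0$ by Lemma \ref{l:structure}(b) and so $n(Q)$ is strict.

Call an object $Q$ \emph{full} if $\delta\colon C_Q(P)\to A(P)$ is onto. A full object is centric, since for each $p$-subgroup $U\ge Q$, the injectivity of $\delta$ on $C_U(P)$ implies $C_U(Q)\le C_U(P)=C_Q(P)$. We claim that if $Q_0\nsg Q$, then there is a least full object $Q^+\succeq Q$. To construct it, apply Lemma \ref{l:realize} to the $p$-group
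\[ V=\delta(Q)A(Q_0)\le\autl(Q_0), \]
and set $Q^+=f(V)$. The lemma gives a morphism $Q\to Q^+$, and $Q^+$ is full since $f(A(Q_0))$ centralizes $P$ and maps onto $A(Q_0)=A(P)$. Now let $Q'\ge Q$ be full. For $x\in C_{Q'}(P)$, the element $\delta(x)\in A(P)$ extends to some $a\in A(Q_0)$. By Lemma \ref{l:link}(b), $a$ and $\delta(x)$ are equal as morphisms $Q_0\to Q'$, so $x$ centralizes $Q_0$. Hence $V\le\delta(N_{Q'}(Q_0))$, and by Lemma \ref{l:link}(c), the inclusion $Q_0\to Q'$ extends to $Q^+$. This proves the claim.

By the claim, $Q\mapsto n(Q)^+$ is an order preserving map from $\caly$ to itself. The relations
\[ Q\succeq n(Q)\preceq n(Q)^+\succeq P^+ \]
now show that $|\caly|$ is contractible.
\end{proof}

\begin{Thm}\label{t:BG}
Assume Hypotheses \ref{h:main}, and let $S\le G$ be a locally Sylow $p$-subgroup. Then $\barl{}^c_S(G)$ is a centric linking system associated to $\barf_S(G)$, and $|\barl{}^c_S(G)|\pcom\simeq BG\pcom$.
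\end{Thm}

\begin{proof}
For centric $P$, $\delta$ sends $Z(P)$ isomorphically onto $A(P)$ by Lemmas \ref{l:centric} and \ref{l:link}(a). So the first statement follows from Lemma \ref{l:link}(a) and \eqref{e:axioms}. The second follows from Propositions \ref{p:sq} and \ref{p:c-sq}, since $\barl{}^c_S(G)$ is equivalent to $\call^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Since $G$ is strongly $p$-tight, each $p$-subgroup $P$ has a finite subgroup $R$ such that $C_G(R)=C_G(P)$. An element of $G$ that induces a given local conjugation on $R$ therefore induces it on $P$. Hence $\homf(P,Q)=\Hom_G(P,Q)$ and $\Mor_\call(P,Q)=T_G(P,Q)/O^p(C_G(P))$ for all $Q$. So $\barf_S(G)=\calf_S(G)$ and $\barl{}^c_S(G)=\call^c_S(G)$, and the result follows from Theorems \ref{t:sat} and \ref{t:BG}.
\end{proof}

\section{Examples and a partial converse}\label{s:ex}

We no longer assume Hypotheses \ref{h:main}. The first example shows that in general, no choice of $S$ gives a saturated system, even on cyclic subgroups.

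\begin{Ex}\label{ex:nosat}
Set $L=\GL_3(\F_p)$, and let $E\cong C_p\times C_p$ be the group of transvections with a fixed axis, together with the identity. Let $G\le\prod_{i\ge1}L$ be the group of sequences that are eventually constant with value in $E$. Then $G$ is countable and locally finite, and its $p$-subgroups have class at most $2$. If $S\le G$ is a $p$-subgroup that contains a conjugate of each finite $p$-subgroup, then neither $\calf_S(G)$ nor $\barf_S(G)$ is saturated.
\end{Ex}

\begin{proof}
Only the last statement needs proof. Assume that one of the two systems is saturated. Let $S_i\le L$ be the $i$-th projection of $S$, and let $L_i\nsg G$ be the $i$-th factor.

Fix $1\ne e\in E$. The constant sequence $e$ is $G$-conjugate to some $s=(s_i)\in S$ such that $\gen{s}$ is receptive. Each $s_i$ is a transvection, and $s_i=e$ for large $i$ since $E$ is abelian. If $B\le C_G(s)$ is a finite $p$-subgroup, then $B\gen{s}$ is conjugate into $S$, and so by receptivity $B$ is conjugate into $C_S(s)$. A transvection centralizes a Sylow $p$-subgroup of $L$, so we can take for $B$ a Sylow $p$-subgroup of $L_i$. It follows that $S_i$ is a Sylow $p$-subgroup of $L$ and $s_i\in Z(S_i)$, for all $i$.

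Applying this to each $e$, we get $E\le Z(S_i)$ for large $i$. This is impossible since $|Z(S_i)|=p$.
\end{proof}

The counting argument at the end of the next proof is that of \cite[Lemma 4.12]{BLOII}.

\begin{Prop}\label{p:converse}
Let $G$ be a countable locally finite group whose $p$-subgroups are abelian. Then the conclusions of Theorem \ref{ThA} hold for $G$ if and only if $G$ is $p$-tight.
\end{Prop}

\begin{proof}
One implication is Theorem \ref{ThA}. Conversely, assume its conclusions hold, and let $S$ be locally Sylow. Since $\barl{}^c_S(G)$ is nonempty, $S$ is centric. By the axioms for a linking system, the natural map
\[ S\longrightarrow\lim_{R\in\Fin(S)}C_G(R)/O(R) \]
is bijective. The limit is thus a countable, completely metrizable topological group, and hence is discrete by the Baire category theorem. So $S\cap O(R)=1$ for some finite $R\le S$.

Set $W=\autf(S)$. The $p$-group $C_G(R)/O(R)$ is abelian, since its finite subgroups are images of $p$-subgroups of $G$. So if $\alpha\in W$ is the identity on $R$, then $x^{-1}\alpha(x)\in S\cap O(R)=1$ for all $x\in S$. Hence $W$ is countable. Since $S$ is abelian and centric, each morphism $S\to S$ in $\calf$ is onto, and saturation now implies that each morphism in $\barf_S(G)$ is the restriction of an element of $W$.

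If $G$ is not $p$-tight, then there is an increasing sequence $(R_i)$ in $\Fin(S)$ in which infinitely many inclusions are not tight. Thus $C_W(R_i)>C_W(R_{i+1})$ for infinitely many $i$. Then $\homf(\bigcup_iR_i,S)\cong\lim_iW/C_W(R_i)$ is uncountable, which is impossible since it is an image of $W$.
\end{proof}

\begin{Ex}\label{ex:uncountable}
Let $E$ be an uncountable elementary abelian $p$-group, and let $q\ne p$ be a prime. Then there is a nonsplit extension $1\to M\to G\to E\to1$ where $M$ is an elementary abelian $q$-group. The group $G$ is locally finite and $p$-tight, and has no locally Sylow $p$-subgroup.
\end{Ex}

\begin{proof}
By Dunwoody's theorem \cite{Du}, a group of cohomological dimension at most $1$ over $\F_q$ acts on a tree with finite stabilizers. A locally finite group with such an action fixes a vertex or an end, and hence is countable. So $H^2(E;M)\ne0$ for some $\F_qE$-module $M$, and we let $G$ be a nonsplit extension. It is $p$-tight by Proposition \ref{p:examples}(c). Since $E$ is abelian, a $p$-subgroup that contains a conjugate of each $p$-element of $G$ would map isomorphically onto $E$, and would split the extension.
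\end{proof}

\end{document}
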